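\documentclass[pra,preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}
\title{On the Absence of Spurious and Missing Eigenstates in a Self-Consistent Form of the Waxman Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waxman's iterative algorithm has been observed to give no spurious eigenstates for an attractive well in one dimension. We consider a relaxed form of the algorithm in which the energy is updated at every step, so that no interpolation is needed. We prove that it has no spurious limits for potentials of either sign, for many-electron Hamiltonians and, for attractive potentials, in gaps of the continuum, including the Dirac--Coulomb problem. The constant in our condition on the relaxation parameter is optimal. With half the range of this parameter no level is missed either: from almost every set of $p$ start vectors the energy converges to the $p$th level, and it does so geometrically if the level is isolated. For the Gaussian well we also prove that the Lanczos algorithm does not converge geometrically.

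\noindent
PACS\ 03.65.Ge,\ 02.60.Lj
\end{abstract}
\maketitle

An iterative calculation of the bound states of a Hamiltonian with a continuum can fail in two ways. It may settle on a state which does not exist, or it may overlook one which does. The first failure is familiar from projection methods such as the Lanczos algorithm \cite{L50}, and is most serious in gaps of the continuum \cite{LS10}. Andrew, Miller and Plastino \cite{AMP06} argued that it does not occur in the Green's function algorithm of Waxman \cite{W98}, and illustrated this numerically for a Gaussian well in one dimension. That algorithm iterates to convergence at a number of fixed energies and then interpolates in the coupling constant. It has since been accelerated \cite{BM06} and applied to non-Hermitian matrices \cite{CTCM17}.

The Green's function iteration goes back to Kalos \cite{K62}. In electronic structure calculations it is run at the physical coupling, with the energy updated after every step \cite{H04,BMP08,A19,VGK20}. The convergence arguments known to us \cite{W98,MY08,BMP08,VGK20,P26} concern the power method at a fixed energy, with any energy update treated separately, and use the compactness of the iterated operator. This compactness fails for a many-electron atom. The step can also be viewed as a preconditioned inverse iteration. Convergence of that method to the ground state is known if the initial energy lies below the second level \cite{KN09}, also in the presence of a continuum \cite{RSZ07}, or, for matrices, under a condition on the initial angle \cite{AKSV24}. Gradient methods in finite dimensions avoid strict saddle points from almost every start \cite{L17}. The proof uses the stable manifold theorem at a fixed point, and says nothing about a sequence which drifts into the continuum.

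In the present note we exclude both failures for the iteration with energy updates. The result covers excited and degenerate states, many-body systems and spectral gaps, and needs no good initial guess.

Let $H=T-V$, where $T$ is self-adjoint in $\cH$ and the coupling constant is included in $V$. All Hilbert spaces are separable. We regard $V$ as a bounded Hermitian map from $Y=\operatorname{Dom}|T|^{1/2}$ to its dual $Y^*$, put $G_z=(T-z)^{-1}$, and choose an energy window $I=[\alpha,\beta]$ disjoint from the spectrum $\sigma(T)$. The iteration takes place in a Hilbert space $X$, with norm $\|\cdot\|$, in either of two settings.

(A) \emph{Semibounded problems.} Here $T\geq0$ is unbounded, $\beta<0$, and $V\leq\nu T+C$ for some $\nu<1$. No sign or compactness is required of $V$. We put
\[
X=Y,\qquad a_E(u,v)=\langle u,(T-E)v\rangle,\qquad K_E=G_EV .
\]
The wave function belonging to $u\in X$ is $\psi=u$.

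(B) \emph{Spectral gaps.} Here $V=B^*B$, where $B:Y\to X$ is bounded, $\dim X=\infty$, and $BG_i:\cH\to X$ is compact. For a local potential $B=V^{1/2}$. We put
\[
a_E(u,v)=\langle u,v\rangle,\qquad K_z=BG_zB^*,
\]
and assume that $\|K_{z_0}\|<1$ for some $z_0\notin\sigma(T)$. The wave function belonging to $u$ at energy $E$ is $\psi=G_EB^*u$.

In both settings $H-z_0:Y\to Y^*$ is invertible, where in (A) we take $z_0$ large and negative. Hence $H$ is self-adjoint on $\{\psi\in Y:H\psi\in\cH\}$. The scalar products $a_E$ are uniformly equivalent to that of $X$, the operator $K_E$ is self-adjoint for $a_E$, and both are analytic in $E$. Writing $q[u]=q(u,u)$ for any form, we define
\begin{equation}
q_E(u,v)=a_E(u,(1-K_E)v),\qquad \ell=\sup_{E\in I,\ u\neq0}\frac{q_E[u]}{a_E[u]} .
\end{equation}
In (A), $q_E$ is the form of $H-E$, and $\ell\leq1$ if $V\geq0$.

A frame $U\in X^p$ is a list of $p$ independent vectors. Its energy $E(U)$ is the smallest $E\in I$ for which $q_E\leq0$ on $\spn U$, or $\beta$ if there is none. In (A) this is the largest Ritz value, clipped to $I$. In (B) it is found from a $p\times p$ determinant. The algorithm is
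\begin{equation}
E_n=E(U_n),\qquad U_{n+1}=M_{E_n}U_n,\qquad M_E=1-\tau+\tau K_E . \label{alg}
\end{equation}
Only $\spn U_n$ matters, so any normalization may be used. For $p=\tau=1$ in (A) this is Waxman's step followed by the Rayleigh quotient update of \cite{BMP08}. The use of a single energy for a subspace, and of a root of $q_E$ as the energy, is taken from the theory of preconditioned eigensolvers \cite{D96,S06}.

If $\alpha<E(U)<\beta$, the restriction of $q_{E(U)}$ to $\spn U$ has a non-trivial null space, whose elements we call null vectors of $U$. The approximate eigenstate is any unit null vector $u_n$ of $U_n$, with wave function $\psi_n$. The levels to be found are
\[
e_p=\inf_U E(U).
\]
In (A) the min--max principle shows that $e_p$ is, after clipping to $I$, the $p$th eigenvalue below the essential spectrum, or the threshold if there are fewer than $p$. In (B), as checked below, the $e_p$ in $(\alpha,\beta)$ are exactly the eigenvalues of $H$ there, with multiplicity.

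Our result is the following. \emph{Let $0<\tau\ell<2$, and let $U_0$ be any frame whose span meets $\ker M_\beta$ only in $0$.}

(i) \emph{The energies $E_n$ are non-increasing, with a limit $E_\infty\geq e_p$. Whenever $\alpha<E_{n+1}\leq E_n<\beta$,}
\begin{equation}
\dist(E_{n+1},\sigma(H))\leq C\sqrt{E_n-E_{n+1}}, \label{cert}
\end{equation}
\emph{with $C$ independent of $U_0$, $p$ and $n$. If $\alpha<E_\infty<\beta$, then $E_\infty\in\sigma(H)$ and every non-zero weak limit point of $\psi_n$ is an exact eigenstate.}

(ii) \emph{If $E_\infty\in(\alpha,\beta)$ is isolated in $\sigma(H)$, then}
\begin{equation}
E_{n+1}-E_\infty\leq(\theta^2+o(1))(E_n-E_\infty), \label{rate}
\end{equation}
\emph{where $\theta=\sup\{|m|:m\in\sigma(M_{E_\infty}),\ m<1\}<1$. The distance of $u_{n+1}$ from the exact eigenspace $\ker(1-K_{E_\infty})$ is $O(\sqrt{E_n-E_\infty})$.}

(iii) \emph{If $\tau\ell<1$, then $E_\infty=e_p$ for all $U_0$ outside a set which is meagre and has measure zero for every non-degenerate Gaussian measure on $X^p$.}

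(iv) \emph{In (A), let $T=-\Delta$ on $\mathbb{R}^d$, let $V\geq0$ be a function, and let $p=\tau=1$. Then $E_\infty=e_1$ for every start vector $v_0\geq0$ with $Vv_0\neq0$.}

Statements (i) and (ii) come from a descent argument of the kind used for preconditioned iterations. The main work is in (iii). Below, $c$ and $C$ are positive constants which may change from line to line, and a dot denotes $\partial_E$.

We begin with some properties of $q_E$. In both settings
\begin{equation}
\dot q_E[u]=-\|\psi\|_\cH^2,\qquad q_E[u]\geq c\|u\|^2-C\|\psi\|^2_\cH . \label{gar}
\end{equation}
In (A) this is immediate. In (B) the inequality follows from $(K_E-K_{z_0})u=(E-z_0)BG_{z_0}\psi$. Thus $q_E$ is non-increasing in $E$, and there is a $\gamma>0$ such that
\begin{equation}
\dot q_E[u]\leq-\gamma\|u\|^2\quad\text{whenever}\quad q_E[u]\leq\gamma\|u\|^2 . \label{mono}
\end{equation}
In particular $q_E$ is negative definite on $\spn U$ for $E>E(U)$, and takes a positive value there for $E<E(U)$. Both conditions are open, so $E(U)$ is continuous.

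In (B) the operator $K_E-K_{z_0}$ is compact. Hence $X$ splits into a finite-dimensional subspace on which $q_E$ is negative, the finite-dimensional space $\ker(1-K_E)$, and a subspace on which $q_E$ is uniformly positive. By eq.~(\ref{mono}), the number of negative directions increases by exactly $\dim\ker(1-K_E)$ as the energy passes $E$. This is the usual Birman--Schwinger count \cite{K82}. In both settings $q_\beta$, and hence every $q_E$, is positive definite on some two-dimensional subspace. In (A) this follows from eq.~(\ref{gar}) because $T$ is unbounded.

Next we relate the residual $\rho=\|(1-K_E)u\|$ to the spectrum. Put $f=(H-E)\psi$. In (A), $f=(T-E)(1-K_E)u$. In (B),
\[
f=B^*(1-K_E)u,\qquad u=B\psi+(1-K_E)u .
\]
It follows that $\|f\|_{Y^*}\leq C\rho$ and that $u\mapsto\psi$ maps $\ker(1-K_E)$ bijectively onto $\ker(H-E)$. This completes the identification of the $e_p$. With $R=(H-z_0)^{-1}$, the vector $\psi'=\psi-Rf=(E-z_0)R\psi$ lies in the domain of $H$ and satisfies $(H-E)\psi'=(E-z_0)Rf$. Therefore
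\[
\|\psi-\psi'\|_Y+\|(H-E)\psi'\|_\cH\leq C\rho .
\]
The graph norm of $H$ dominates the norm of $Y$, so $\|u\|\leq C\|\psi'\|_\cH+C\rho$. The spectral theorem applied to $\psi'$ now gives
\begin{equation}
\dist(E,\sigma(H))\,\|u\|\leq C\rho , \label{res1}
\end{equation}
and, if $E$ is isolated in $\sigma(H)$,
\begin{equation}
\dist(u,\ker(1-K_E))\leq C_E\,\rho . \label{res2}
\end{equation}

To prove (i), note that as long as $E_n=\beta$ the iterates are frames, since $\ker M_\beta^n=\ker M_\beta$. Suppose that $E_n<\beta$, let $v\in\spn U_n$, and omit the subscript $E_n$. We have $\tau q(u,v)=a(u,(1-M)v)$. Since $q[v]\leq0$, this gives $a(v,Mv)\geq a[v]$. Hence $\|v\|\leq C\|Mv\|$ and $U_{n+1}$ is a frame. Since $1+M\geq2-\tau\ell>0$,
\begin{equation}
\tau q[Mv]=\tau q[v]-a\big((1-M)v,(1+M)(1-M)v\big)\leq-c\|v-Mv\|^2 . \label{desc}
\end{equation}
Thus $E_{n+1}\leq E_n$. The bound $E_n\geq e_p$ holds by definition.

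If also $E_{n+1}>\alpha$, choose $v$ with $Mv=u_{n+1}$. Then $q[u_{n+1}]\geq-C(E_n-E_{n+1})$, because $q_{E_{n+1}}[u_{n+1}]=0$. Moreover $\tau(1-K)u_{n+1}=M(v-u_{n+1})$. With $\rho_n=\|(1-K_{E_n})u_n\|$, eq.~(\ref{desc}) and the Lipschitz continuity of $K_E$ yield
\begin{equation}
\|v-u_{n+1}\|^2+\rho_{n+1}^2\leq C(E_n-E_{n+1}). \label{sum}
\end{equation}
Together with eq.~(\ref{res1}) this proves eq.~(\ref{cert}). If $\alpha<E_\infty<\beta$, it also shows that $\sum\rho_n^2<\infty$ and that $(H-E_\infty)\psi_n\to0$ in $Y^*$, which proves the rest of (i).

For (ii), let $q$ and $M$ refer to $E_\infty$, and put $d_n=E_n-E_\infty$. By eq.~(\ref{res2}), $1$ is isolated in $\sigma(M)$. Since $M\geq1-\tau\ell>-1$, we have $\theta<1$. The function $(\theta^2-m^2)(1-m)$ is non-negative on all of $\sigma(M)$, including the part above $1$. Hence $q[Mv]\leq\theta^2q[v]$ for every $v$.

Take $v$ as in eq.~(\ref{sum}), and put $w_n=-\dot q[u_{n+1}]$. For large $n$, $w_n\geq\gamma$ by eq.~(\ref{mono}). Since $q_{E_n}[v]\leq0$ and $v-u_{n+1}\to0$,
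\[
q[v]\leq(w_n+o(1))\,d_n .
\]
Since $Mv=u_{n+1}+O(d_n)$ and $(1-M)u_{n+1}\to0$,
\[
q[Mv]=q[u_{n+1}]+o(d_n)=w_nd_{n+1}+o(d_n).
\]
These relations give eq.~(\ref{rate}). The estimate for $u_{n+1}$ follows from eqs.~(\ref{res2}) and (\ref{sum}).

For (iii) we need a notion of smallness in $X^p$, regarded as a real space. Call a set \emph{flat} if there is a non-empty open cone which contains no difference of two of its points, and \emph{thin} if it is a countable union of flat sets. The closure of a flat set is flat, and meets every line with direction in the cone at most once. It is therefore nowhere dense. The cone contains a Cameron--Martin direction of any non-degenerate Gaussian measure, so the set is also null, by Fubini's theorem. It thus suffices to show that the frames with $E_\infty>e_p$ form a thin set.

We use three elementary facts. First, a locally thin set is thin, by separability. Second, let $\Psi$ be a $C^1$ map and let $D\Psi(U)h$ lie in an open cone $\cC$. By the mean value inequality, points near $U$ whose difference lies in a narrow cone about $h$ have images whose difference lies in $\cC$. In particular, preimages of thin sets under local diffeomorphisms are thin. Third, the zero set of a real-analytic function which vanishes on no open set is thin. Indeed, each zero lies in one of the locally flat sets $\{F=0,\ dF\neq0\}$, where $F$ runs over the function and its iterated derivatives along a basis.

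Assume now that $\tau\ell<1$. Represent a frame by the exterior product $\omega\in\Lambda^pX$ of its vectors, so that
\[
\omega_{n+1}=\cM_{E_n}\omega_n,\qquad \cM_E=\Lambda^pM_E .
\]
For the scalar product $\langle\cdot,\cdot\rangle_E$ induced by $a_E$, the operator $\cM_E$ is self-adjoint and at least $(1-\tau\ell)^p>0$. Let $r_E(\xi)$ be its Rayleigh quotient, which is Lipschitz in $E$ uniformly in $\xi$.

Take $\|\xi\|_E=1$, and put $r=r_E(\xi)$ and $s=\|(\cM_E-r)\xi\|_E$. Then
\[
\langle\cM_E\xi,(\cM_E-r)\cM_E\xi\rangle_E=\langle\xi,(\cM_E+r)(\cM_E-r)^2\xi\rangle_E\geq cs^2 .
\]
Adding to $\cM_E\xi$ a vector $\zeta$ of norm at most $\varepsilon$ changes the left side by at most $C\varepsilon s+C\varepsilon^2$. For small $\varepsilon$ it follows that
\begin{equation}
r_{E'}(\cM_E\xi+\zeta)\geq r_E(\xi)+cs^2-C\varepsilon^2-C|E-E'| . \label{key}
\end{equation}
The loss is only quadratic in $\varepsilon$, and no gap in the spectrum of $\cM_E$ is needed.

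With $\zeta=0$, eq.~(\ref{key}) shows that the bounded sequence $r_{E_n}(\omega_n)-CE_n$ increases by at least $cs_n^2$ in the $n$th step. Hence $s_n\to0$, and for every trajectory there is a $g_\infty>0$ with
\begin{equation}
\|(\cM_{E_\infty}-g_\infty)\omega_n\|/\|\omega_n\|\to0 . \label{growth}
\end{equation}

Above the level $e_p$ there is always a direction of faster growth. Let $e_p<e\leq\beta$. Then $q_e$ is negative definite on some $p$-dimensional subspace $\mathcal L$, so $a_e(h,M_eh)\geq\mu\,a_e[h]$ on $\mathcal L$ for some $\mu>1$. Let $U$ be a frame with $E(U)>\alpha$ and $|E(U)-e|\leq\eta$. Choose an $a_e$-orthonormal basis $y_1,\dots,y_p$ of its span in which the compression of $M_e$ is diagonal, with entries $m_1\geq\dots\geq m_p>0$. Then $r_e(\omega)=m_1\cdots m_p$. Since $q_{E(U)}$ is not negative definite on the span, $m_p\leq1+C\eta$.

Choose $h\in\mathcal L$ with $a_e[h]=1$ which is $a_e$-orthogonal to $M_ey_1,\dots,M_ey_{p-1}$. The vector $\xi=y_1\wedge\dots\wedge y_{p-1}\wedge h$ lies in the range of the derivative of $U\mapsto\omega$. It satisfies $\|\xi\|_e\leq1$ and $\langle\xi,\cM_e\xi\rangle_e\geq m_1\cdots m_{p-1}\mu$. Therefore
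\begin{equation}
r_e(\xi)\geq\frac{\mu\,r_e(\omega)}{1+C\eta} . \label{fast}
\end{equation}

Consider first the starts with $e_p<E_\infty=\beta$. For these $\omega_n=\cM_\beta^n\omega_0$, and eq.~(\ref{fast}) with $\eta=0$ gives $r_\beta(\omega_n)\leq\|\cM_\beta\|_\beta/\mu$ for all $n$. In the power method the Rayleigh quotients tend to the top of the spectral support of the start vector. So $\Pi\omega_0=0$, where $\Pi\neq0$ is the spectral projection of $\cM_\beta$ above $\|\cM_\beta\|_\beta/\mu$. Exterior products span a dense subspace, so this is a non-trivial polynomial equation for $U_0$. These starts form a thin set.

Now fix $e\in(e_p,\beta)$ and $g>0$, and use the norm $\|\cdot\|_e$. Let $S$ be the set of frames whose entire trajectory satisfies $\alpha<E_n<\beta$ and
\begin{equation}
|E_n-e|\leq\eta,\qquad\|(\cM_e-g)\omega_n\|\leq\eta\|\omega_n\|,\qquad\sum_{n\geq0}\rho_n^2\leq\eta^2 . \label{S}
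\end{equation}
We claim that $S$ is thin if $\eta=\eta(e,g)$ is small enough. Put $b=\mu^{1/4}$ and
\[
\cC=\{\delta\neq0:r_e(\delta)>b^3g\}.
\]
At each point of $S$ we have $r_e(\omega)\geq g-\eta$. By eq.~(\ref{fast}), for small $\eta$ the range of the derivative of $U\mapsto\omega$ meets the open cone $\cC$. Take two trajectories starting in $S$, mark the second by a tilde, and put
\[
\delta_n=\tilde\omega_n-\omega_n,\qquad t_n=\|\delta_n\|/\|\omega_n\| .
\]
By the second fact above, $S$ is locally flat if we can find a $\bar t>0$ for which $\delta_0\in\cC$ and $t_0\leq\bar t$ are incompatible. Suppose that both hold.

As long as $t_n\leq\bar t$, with $\bar t$ small, we have
\begin{equation}
|E_n-\tilde E_n|\leq C(\rho_n+\tilde\rho_n+t_n)\,t_n . \label{dE}
\end{equation}
To see this, let $\tilde E_n\leq E_n$; the other case is symmetric. The distance of $u_n$ from $\spn\tilde U_n$ is $\|u_n\wedge\delta_n\|/\|\tilde\omega_n\|\leq Ct_n$. The nearest point $y$ therefore satisfies $q_{E_n}[y]\geq-C(\rho_nt_n+t_n^2)$. On the other hand $q_{\tilde E_n}[y]\leq0$, so $q_{E_n}[y]\leq-\gamma(E_n-\tilde E_n)\|y\|^2$ by eq.~(\ref{mono}). This proves eq.~(\ref{dE}). Consequently
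\[
\delta_{n+1}=\cM_{E_n}\delta_n+\zeta_n,\qquad\|\zeta_n\|\leq\varepsilon_n\|\delta_n\|,\qquad\varepsilon_n=C(\rho_n+\tilde\rho_n+t_n).
\]

We show by induction that $r_e(\delta_n)\geq b^2g$ up to and including the first index at which $t_n>\bar t$. Suppose that $r_e(\delta_k)\geq b^2g$ and $t_k\leq\bar t$ for all $k\leq n$. For these $k$,
\[
\|\delta_{k+1}\|\geq(b^2g-C\eta-C\bar t\,)\|\delta_k\|,\qquad\|\omega_{k+1}\|\leq(g+C\eta)\|\omega_k\| .
\]
Hence $t_{k+1}\geq bt_k$ if $\bar t$ and $\eta$ are small, and so $\sum_{k\leq n}t_k^2\leq\bar t^{\,2}/(1-b^{-2})$. The monotone sequence $E_k$ has total variation at most $2\eta$. Summing eq.~(\ref{key}) therefore gives
\[
r_e(\delta_{n+1})\geq b^3g-C\eta-\frac{C\bar t^{\,2}}{1-b^{-2}}\geq b^2g ,
\]
again for small $\bar t$ and $\eta$, independently of $n$ and of the trajectories. This closes the induction.

Since $t_n$ grows geometrically, there is a first $n$ with $t_n>\bar t$. At this index eq.~(\ref{S}) gives
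\[
\|(\cM_e-g)\delta_n\|\leq\eta(\|\omega_n\|+\|\tilde\omega_n\|)\leq\eta(1+2/\bar t\,)\|\delta_n\| .
\]
If we fix $\bar t$ first and then require $\eta(1+2/\bar t\,)<(b^2-1)g$, this contradicts $r_e(\delta_n)\geq b^2g$. Hence $S$ is thin.

By eqs.~(\ref{sum}) and (\ref{growth}), every trajectory whose limits $(E_\infty,g_\infty)$ lie in a small neighbourhood of $(e,g)$ eventually enters $S$. Countably many such neighbourhoods cover $(e_p,\beta)\times(0,\infty)$. It remains to prove that preimages of thin sets under
\[
\Phi(U)=M_{E(U)}U
\]
are thin. In doing so we may assume that some trajectory has a limit $E_*\in(\alpha,\beta)$, since otherwise no starts are left to consider. Where $E(U)$ equals $\alpha$ or $\beta$, $\Phi$ agrees with an invertible linear map. We show that on the open set where $\alpha<E(U)<\beta$ it is a local diffeomorphism outside a thin set.

Let $k(U)$ be the dimension of the space of null vectors of $U$. The frames with $k=1$ are dense. Indeed, replace a null vector $u$ by $u+th$, where $q_E[h]>0$, $\re q_E(u,h)\geq0$ and $t>0$ is small, and keep a complement of $u$ in $\spn U$ fixed. The energy increases strictly, and at the new energy the form is negative definite on that complement.

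Let $D(U,E)$ be the determinant of the matrix of $q_E$ in the frame $U$. By eq.~(\ref{mono}), its zero at $E=E(U)$ has order exactly $k(U)$. Near a frame with $k\geq2$, the equation $\partial_E^{k-1}D=0$ has a unique nearby solution $\hat E(U)$, which is analytic. The nearby frames with the same $k$ are zeros of
\[
\sum_{j<k-1}\big(\partial_E^jD\big)(U,\hat E(U))^2 .
\]
If this function vanished identically, $\hat E(U)$ would be a $k$-fold zero of $D$ and, by Rolle's theorem, the only nearby zero. Then $k(U)=k$ on an open set, contrary to density. So the frames with $k\geq2$ form a thin set.

On the open set where $k=1$, the functions $E(U)$ and $\Phi(U)$ are analytic. With $L_E=M_E^{-1}\dot M_E$ we have $D\Phi(\Delta)=M_E(\Delta+dE(\Delta)L_EU)$, which is invertible unless $1+dE(L_EU)=0$. If $u$ is the null vector of $U$, first order perturbation theory gives
\[
1+dE(L_EU)=\frac{P_E[u]}{\dot q_E[u]},\qquad P_E[u]=\dot q_E[u]-2\re q_E(u,L_Eu).
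\]
By the third fact above, we need only show that this analytic function of $U$ vanishes on no open set.

Suppose that it vanishes near a frame with energy $E'$ and null vector $z$. There is an $h$ with $q_{E'}(z,h)=1$, since otherwise $P_{E'}[z]=\dot q_{E'}[z]\neq0$. Let $(u,E)$ be close to $(z,E')$, with $q_E[u]=0$. Replace $z$ by $u$, and each vector $w$ of a complement of $z$ by $w-h\,q_E(u,w)/q_E(u,h)$. The result is a nearby frame with energy $E$ and null vector $u$. Hence $P_E[u]=0$ for all such pairs.

Fix $E$ near $E'$ and, by moving $z$ along $h$, a nearby $u$ with $q_E[u]=0$. Near $u$ the form $P_E$ vanishes on the smooth hypersurface $q_E=0$. So for some real $\lambda$ the quadratic form $P'=P_E-\lambda q_E$ has zero gradient at $u$, and $P'[u+tv]=t^2P'[v]$ for all $v$. Since $q_E$ is positive definite on a plane, there is a $v'$ with $q_E[v']>0$ and $\re q_E(u,v')=0$. For $v$ near $v'$ the number $t=-2\re q_E(u,v)/q_E[v]$ is small, and $q_E[u+tv]=0$. Thus $P'[v]=0$ whenever $t\neq0$. This holds on an open set of $v$, so $P'=0$.

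We have shown that $P_E[u]\,q_E[v]=P_E[v]\,q_E[u]$ for all $u,v$ and all $E$ near $E'$. By analyticity the identity holds throughout $I$. Take $E=E_*$, a fixed $v$ with $q_{E_*}[v]>0$, and for $u$ the vectors $u_n$ of a trajectory converging to $E_*$. Since $(1-K_{E_*})u_n\to0$, we obtain $\dot q_{E_*}[u_n]\to0$. This contradicts eq.~(\ref{mono}) and completes the proof of (iii).

For (iv), let $v_n$ be the unnormalized iterates and let $K=K_{E_\infty}\geq0$. The kernel of $G_E$ is strictly positive and increases with $E$. Hence $v_1$ has a positive lower bound on each compact set, and $v_{n+1}\geq K^nv_1$. For $\varphi\in C_c^\infty$ this gives $|K^n\varphi|\leq C_\varphi v_{n+1}$, and so
\[
a_{E_\infty}(\varphi,K^{2n+1}\varphi)=\int V|K^n\varphi|^2\,dx\leq C'_\varphi\|v_{n+1}\|^2 .
\]
If $E_\infty>e_1$, then $K$ has spectrum above $1$, and the left side grows exponentially for some $\varphi$. But if $E_\infty<\beta$, then $\|v_{n+1}\|/\|v_n\|\leq1+\rho_n\to1$. If $E_\infty=\beta$, the Rayleigh quotients of $K$ at $v_n=K^nv_0$ never exceed $1$, so $v_n$ is bounded. Both cases are contradictory, and (iv) follows.

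The constant $2$ in the condition $\tau\ell<2$ cannot be increased. Take $p=\tau=1$, $T=-\partial_x^2$, and an odd, bounded, decaying $V$ which has a bound state. Choose the window so that $e_1\in(\alpha,\beta)$ is the ground state energy and the only spectral point in it. For $e_1<E<\beta$ the largest eigenvalue $m(E)$ of $K_E$ exceeds $1$. If $y_+$ is a corresponding eigenvector, then $y_-(x)=y_+(-x)$ has eigenvalue $-m$. The vectors
\[
\sqrt{m+1}\;y_+\pm\sqrt{m-1}\;y_-
\]
both satisfy $q_E=0$, and $K_E/m$ interchanges them. Starting from either one, $E_n=E$ for all $n$, although $E\notin\sigma(H)$. Here $\ell=1+m(\beta)$, which tends to $2$ as $\beta\downarrow e_1$. Without relaxation, therefore, a potential which changes sign can produce spurious energies in eq.~(\ref{alg}).

The conditions on $\tau$ are explicit for the usual Hamiltonians. An atom or molecule with $N$ electrons falls under (A), with $T=\sum T_i$ and $T_i=-\frac12\Delta_i$ acting on antisymmetric functions. The hydrogen ground state gives $|x_i-x_j|^{-1}\leq t(T_i+T_j)+1/(4t)$ for all $t>0$. Summing over pairs with $t^2=N/(8|\beta|)$, we find
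\[
\ell\leq1+(N-1)\sqrt{N/(8|\beta|)} .
\]
For two electrons and $\beta<-1/4$, statements (i) and (ii) thus hold without relaxation.

The Dirac operator of unit mass with $0\leq V\leq\nu/|x|$ and $\nu<1$ falls under (B), with $I=[0,\beta]$ and $\beta<1$. Here we use the inequality $\||x|^{-1/2}T^{-1}|x|^{-1/2}\|\leq1$ \cite{K83}, and $H$ is the distinguished self-adjoint extension \cite{N76}. Since $q_E\leq q_0$, we have $\ell\leq1+\nu<2$. So for all nuclear charges up to $137$, statements (i) and (ii) hold with $\tau=1$, and (iii) holds with $\tau=1/2$. A bounded, decaying, attractive impurity in a gap of a Schr\"odinger operator with a bounded periodic potential also falls under (B), with $z_0$ large and imaginary.

Finally we return to the example of \cite{AMP06},
\[
H=-\partial_x^2-e^{-x^2/2}.
\]
The trial function $e^{-x^2/4}$ has energy $1/4-1/\sqrt2$, so the ground state energy $e_1$ lies inside $I=[-1,-1/4]$. One Waxman step at energy $\beta$ maps the start vector $1$ used there to a positive element of $X$. By (iv) and (ii), eq.~(\ref{alg}) with $\tau=1$ then converges geometrically to $e_1$. By contrast, the lowest Lanczos eigenvalue $e^{\rm L}_n$ after $n$ steps, from the start vector $e^{-x^2}$ of \cite{AMP06}, obeys
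\begin{equation}
e_n^{\rm L}-e_1\geq\exp\big(-C\sqrt{n\ln n}\,\big) \label{lan}
\end{equation}
for large $n$.

The proof uses a Blaschke product, as in Newman's work on exponential sums \cite{Ne76}. A real normalized vector in the $n$th Krylov space has the form $f(x)=F(x^2)$, where
\[
F(t)=\sum_{j=0}^{n-1}Q_j(t)e^{-\lambda_jt},\qquad\lambda_j=1+j/2,
\]
and the $Q_j$ are polynomials of degree less than $n$. Let $\hat F$ be the Laplace transform of $F$, and let $W(s)=\prod_j[(s+\lambda_j)/(s-\lambda_j)]^n$. The rational function $W\hat F$ belongs to the Hardy space of the left half-plane. Its $L^2$ norm on the line $\re s=-1/2$ is therefore at most its norm on the imaginary axis, where $|W|=1$. On the former line
\[
|W|^{-1}\leq\prod_{j=0}^{n-1}\Big(\frac{j+3}{j+1}\Big)^n=\Big(\frac{(n+1)(n+2)}2\Big)^n=:A .
\]
Define $x_n>0$ by $e^{x_n^2}=2A^2$, so that $x_n^2\sim4n\ln n$. By Plancherel's theorem,
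\[
J:=\int|x|e^{x^2}f^2\,dx\leq A^2\int|x|f^2\,dx\leq A^2x_n+J/2 .
\]
Hence $J\leq x_ne^{x_n^2}$ and $\int_{|x|>2x_n}f^2\,dx\leq e^{-3x_n^2}$.

The normalized ground state $\phi>0$ satisfies $\phi=G_{e_1}V\phi\geq ce^{-\kappa|x|}$, where $\kappa^2=-e_1$. Comparing the two tails gives $\|f\pm\phi\|_\cH\geq ce^{-2\kappa x_n}$ for large $n$. Since $e_1$ is simple and isolated, $\langle f,Hf\rangle-e_1\geq c\min_\pm\|f\pm\phi\|_\cH^2$, and eq.~(\ref{lan}) follows. To obtain $k$ digits, the Lanczos algorithm therefore needs at least $ck^2/\ln k$ steps, while eq.~(\ref{alg}) needs $O(k)$.

Spurious limits are absent because the decrease of the energy controls the residual of the exact equation. Levels are not missed because the same decrease makes the feedback through the energy square-summable, and such feedback cannot stop the power method from finding a faster growing direction. These conclusions refer to exact arithmetic. The rate (\ref{rate}) is asymptotic, and we have not bounded the time which a trajectory may spend near a higher level. Nor have we treated potentials which change sign in a spectral gap, or proved (iii) for $1\leq\tau\ell<2$.

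\begin{thebibliography}{99}
\bibitem{L50} C. Lanczos, J. Res. Natl. Bur. Stand. \textbf{45}, 255 (1950).
\bibitem{LS10} M. Lewin and \'E. S\'er\'e, Proc. London Math. Soc. \textbf{100}, 864 (2010).
\bibitem{AMP06} R. A. Andrew, H. G. Miller and A. R. Plastino, arXiv:quant-ph/0602135.
\bibitem{W98} D. Waxman, J. Phys. A \textbf{31}, 1329 (1998).
\bibitem{BM06} W. A. Berger and H. G. Miller, arXiv:quant-ph/0605205; arXiv:math-ph/0612056.
\bibitem{CTCM17} S. R. Chamberlain, J. G. Tucker, J. M. Conroy and H. G. Miller, arXiv:1710.08411.
\bibitem{K62} M. H. Kalos, Phys. Rev. \textbf{128}, 1791 (1962).
\bibitem{H04} R. J. Harrison, G. I. Fann, T. Yanai, Z. Gan and G. Beylkin, J. Chem. Phys. \textbf{121}, 11587 (2004).
\bibitem{BMP08} G. Beylkin, M. J. Mohlenkamp and F. P\'erez, arXiv:0708.2896.
\bibitem{A19} J. Anderson, B. Sundahl, R. Harrison and G. Beylkin, J. Chem. Phys. \textbf{151}, 234112 (2019).
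\bibitem{VGK20} N. Vaughn, V. Gavini and R. Krasny, arXiv:2003.01833.
\bibitem{MY08} M. J. Mohlenkamp and T. Young, \emph{Convergence of Green iterations for Schr\"odinger equations}, in \emph{Recent Advances in Computational Sciences} (World Scientific, 2008); we follow the account in \cite{BMP08}.
\bibitem{P26} D. Prodanov, arXiv:2611.38393.
\bibitem{KN09} A. V. Knyazev and K. Neymeyr, arXiv:0801.3099.
\bibitem{RSZ07} T. Rohwedder, R. Schneider and A. Zeiser, arXiv:0708.0517; H. Yserentant, arXiv:1611.04141.
\bibitem{AKSV24} F. Alimisis, D. Kressner, N. Shao and B. Vandereycken, arXiv:2412.14665.
\bibitem{L17} J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan and B. Recht, arXiv:1710.07406.
\bibitem{D96} E. G. D'yakonov, \emph{Optimization in Solving Elliptic Problems} (CRC Press, 1996).
\bibitem{S06} S. I. Solov'\"ev, Linear Algebra Appl. \textbf{415}, 210 (2006).
\bibitem{K82} M. Klaus, Helv. Phys. Acta \textbf{55}, 49 (1982).
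\bibitem{K83} T. Kato, Math. Z. \textbf{183}, 399 (1983).
\bibitem{N76} G. Nenciu, Commun. Math. Phys. \textbf{48}, 235 (1976).
\bibitem{Ne76} D. J. Newman, J. Approx. Theory \textbf{18}, 360 (1976).
\end{thebibliography}
\end{document}
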